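\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\oa}{\mathfrak o}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\z}{\mathfrak z}
\newcommand{\Ps}{\mathsf P}
\newcommand{\Qs}{\mathsf Q}
\newcommand{\Rv}{\check R}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Tc}{\mathcal T}
\newcommand{\vp}{\varphi}
\newcommand{\hf}{\tfrac12}
\newcommand{\qt}{\tfrac14}
\newcommand{\dn}{\mathbin{\downarrow}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Rank Reduction and Finite-Dimensional Representations\\
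of Twisted Yangians: Types $B$, $C$ and $D$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jing, Liu and Molev used the Gauss decomposition to reduce the rank of
orthogonal and symplectic $R$-matrix algebras. We carry this reduction over to
the reflection equation and apply it to classify the finite-dimensional
irreducible representations of the twisted Yangians for all symmetric pairs
$(\oa_N,\oa_p\oplus\oa_q)$ and $(\spa_N,\spa_p\oplus\spa_q)$. This settles the
cases left open by Guay, Regelskis and Wendlandt and completes the
classification for the symmetric pairs of classical simple Lie algebras.
\end{abstract}

\section{Introduction}

Finite-dimensional irreducible representations of the Yangian of a simple Lie
algebra $\g$ are labelled by tuples of polynomials, by a theorem of
Drinfeld~\cite{d}. The same classification problem can be posed for the
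\emph{twisted Yangians}, the coideal subalgebras attached to symmetric pairs
$(\g,\kk)$. In type $A$ it was solved by Molev~\cite{m1,m2} for the algebras of
Olshanski~\cite{o}, and by Molev and Ragoucy~\cite{mr} for the reflection
algebras of Sklyanin~\cite{s}.

The twisted Yangians of types $B$, $C$ and $D$ were constructed by Guay and
Regelskis~\cite{gr}. Guay, Regelskis and Wendlandt~\cite{grw1,grw2} classified
their finite-dimensional irreducible representations for the pairs
\[
(\g,\g),\quad(\spa_{2n},\gl_n),\quad(\oa_{2n},\gl_n),\quad
(\oa_N,\oa_{N-2}\oplus\oa_2),\quad(\oa_{2n+1},\oa_{2n}).
\]
For the other pairs $(\oa_N,\oa_p\oplus\oa_q)$ and
$(\spa_N,\spa_p\oplus\spa_q)$ with $pq$ even, they showed that such a
representation is determined by a tuple of polynomials and a complex number.
It remained to decide which of these data occur, and to treat the pairs with
$p$ and $q$ both odd. Drinfeld-type current relations in the split cases have
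been studied since, see~\cite{r}, but to our knowledge the classification has
stayed open, apart from cases covered by low rank isomorphisms. We give it here
for all $p$ and $q$.

Our method comes from the work of Jing, Liu and Molev~\cite{jlm1,jlm2}, who
extended the Gauss decomposition approach of Ding and Frenkel~\cite{df} to types
$B$, $C$ and $D$. They showed that the quasideterminants of a generator matrix
satisfy the $R$-matrix relations of smaller rank, so that all calculations can
be done in low rank algebras, with the help of a factorization of the central
series. We prove a version of this reduction for the reflection equation and
use it to find out how a highest weight changes when the basis of $\CC^N$ is
reordered. The Lie algebra $\kk$ has at most one simple root which does not come
from a simple root of $\g$. A suitable reordering makes it simple, and this
produces the missing condition.

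Two further ingredients have earlier sources. The reduced matrix \eqref{circ}
occurs, up to normalization, in \cite{mr} and, for diagonal involutions, in
\cite{grw1}. Changes of basis were used for a similar purpose in the
classification for Olshanski's twisted Yangian of $\oa_{2n}$ in \cite{m1}, and
they are analogous to the odd reflections for super Yangians \cite{l,m3}.

To state the result, let $\g=\oa_N$ or $\spa_N$, where $N=2n+1$ or $N=2n$.
Write $i'=N+1-i$ and equip $V=\CC^N$ with the form
$\langle e_i,e_j\rangle=\theta_i\delta_{ij'}$. Here $\theta_i=1$, except that
$\theta_i=-1$ for $i>n$ in the symplectic case. Let $\Ps$ be the flip on
$V\ot V$ and let $\Qs(x\ot y)=\langle x,y\rangle\,\omega$ with
$\omega=\sum_i\theta_i\,e_i\ot e_{i'}$. Set
\[
R(u)=1-\frac{\Ps}{u}+\frac{\Qs}{u-\kappa},\qquad
\kappa=\begin{cases}N/2-1&\text{for }\oa_N,\\ N/2+1&\text{for }\spa_N.\end{cases}
\]
Let $G$ be an isometry of $V$ with $G^2=1$, and let $\kk$ be its centralizer in
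$\g$. The algebra $X(G)$ is generated by the coefficients $s^{(r)}_{ab}$ of the
entries $s_{ab}(u)$ of a matrix $S(u)=G+\sum_{r\ge1}S^{(r)}u^{-r}$, subject to
the \emph{reflection equation}
\begin{equation}\label{re}
R(u-v)S_1(u)R(u+v)S_2(v)=S_2(v)R(u+v)S_1(u)R(u-v).
\end{equation}
A \emph{twist} of a module is obtained by multiplying $S(u)$ by a series in
$1+u^{-1}\CC[[u^{-1}]]$. The twisted Yangian $Y(\g,\kk)$ is a central quotient
of $X(G)$. Its finite-dimensional irreducible modules are those of $X(G)$ taken
up to twist; see Section~\ref{ss:cent}.

We take $Ge_i=e_i$ for $i\le k$ and for $i\ge k'$, and $Ge_i=-e_i$ otherwise,
with one exception: in type DI(b) we put $Ge_n=-e_{n+1}$ and $Ge_{n+1}=-e_n$.
The following list contains all pairs in question with $\g$ simple of rank at
least two.
\[
\begin{array}{llll}
\text{CII:}&\g=\spa_{2n},&\kk=\spa_{2k}\oplus\spa_{2l},&k\ge1,\ l\ge1;\\
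\text{BI:}&\g=\oa_{2n+1},&\kk=\oa_{2k}\oplus\oa_{2l+1},&k\ge1,\ l\ge0;\\
\text{DI(a):}&\g=\oa_{2n},&\kk=\oa_{2k}\oplus\oa_{2l},&k\ge1,\ l\ge2;\\
\text{DI(b):}&\g=\oa_{2n},&\kk=\oa_{2k+1}\oplus\oa_{2l+1},&k\ge0,\ l\ge1.
\end{array}
\]
Here $m=k+l\ge2$ is the rank of $\kk$. Put $d_i=1$ for $i=1,\dots,m$, except
that $d_m=2$ in type CII and $d_m=\hf$ in type BI. A \emph{Drinfeld tuple}
$(a;P_1,\dots,P_m)$ consists of a complex number $a$ and monic polynomials
$P_i(u)$ with $P_k(a)\ne0$. All the polynomials are required to be even, except
for $P_m$ in type DI(b). If $k=0$, the number $a$ is omitted.

For $x-y\in\ZZ$ and for $2x\in\ZZ$, respectively, define
\[
\Pi(x,y)=\prod_{j=0}^{x-y-1}\bigl(u^2-(x-j)^2\bigr),\qquad
\sigma_x=\prod_{j=0}^{2x-1}\bigl(u-x+\hf+j\bigr),
\]
where empty products equal $1$. Given an even monic polynomial $P$ and
$x\in\CC$, let $t\ge0$ be the largest integer such that
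$\prod_{j=0}^{t-1}(u^2-(x-jd)^2)$ divides $P$. We denote the quotient by
$\bar P$ and set
\[
P\dn_d x=x-td .
\]
The subscript $d=1$ is omitted. If $1\le k<m$, attach to a Drinfeld tuple the
numbers
\begin{equation}\label{ai}
a_k=a,\qquad a_i=P_i\dn\bigl(a_{i-1}-\hf\bigr)\quad\text{for }k<i<m,
\end{equation}
with the corresponding quotients $\bar P_i$, and put $\bar P_k=P_k$.

Types BI and DI(a) need a second sequence. In type DI(a) put $\rho=n-1$ and
$b_{n-1}=P_n\dn(a_{n-2}-\hf)$. In type BI put $\rho=n$ and let $a_n,b_n$ be the
two numbers $c\pm\qt$, where
\[
c=a\quad\text{if }l=0,\qquad c=P_n\dn_{1/2}\bigl(a_{n-1}-\qt\bigr)\quad\text{if }l\ge1.
\]
For $l\ge1$ they are labelled so that $a_{n-1}-a_n\in\hf+\ZZ$; for $l=0$ the
order does not matter. In both types set
\begin{equation}\label{bi}
P_i^*=\bar P_i\,\Pi\bigl(a_i-1,a_{i+1}-\hf\bigr),\qquad
b_i=P^*_i\dn\bigl(b_{i+1}-\hf\bigr)\quad\text{for }i=\rho-1,\dots,k.
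\end{equation}

\begin{mthm}
The isomorphism classes of finite-dimensional irreducible representations of
$Y(\g,\kk)$ are in bijection with the Drinfeld tuples which satisfy the
following condition.
\begin{itemize}
\item Type {\rm CII}: $a_{m-1}\in\ZZ$ and $\sigma_{a_{m-1}}$ divides $P_m$.
\item Type {\rm DI(b)}: either $k=0$, or $2a_{m-1}\in\ZZ$ and
$\sigma_{a_{m-1}}$ divides $P_m$.
\item Types {\rm BI} and {\rm DI(a)}: either $k=1$, or $a_k+b_k\in\ZZ$ and
$\Pi(a_k-\hf,-b_k-\hf)$ divides $P_{k-1}$.
\end{itemize}
\end{mthm}

The highest weight of the representation attached to a tuple is given in
\eqref{hw}. To prove the theorem we first establish the rank reduction and use
it to define Gaussian generators and highest weights
(Section~\ref{s:red}). We then describe the low rank algebras
(Section~\ref{s:low}). In Section~\ref{s:ref} we compute the effect of a simple
reordering of the basis. The numbers $a_i$ and $b_i$ will be the parameters of
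the successive reorderings.

\section{$R$-matrix presentations}

From now on $G$ may be any diagonal involutive isometry, or, in type DI(b), one
which is diagonal except for the middle block
$\pm\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$. Small values of
$N$ are allowed. We have $m=n-1$ in type DI(b) and $m=n$ otherwise. Identities
involving $R$-matrices are understood after clearing denominators. Nonzero
polynomials in $u$ and $v$ can be cancelled from them.

\subsection{Tensor products and central series}\label{ss:cent}

The extended Yangian $X(\g)$ is defined by
$R(u-v)T_1(u)T_2(v)=T_2(v)T_1(u)R(u-v)$, where $T(u)=[t_{ab}(u)]=1+O(u^{-1})$.
If $W$ is an $X(\g)$-module and $M$ is an $X(G)$-module, then
\begin{equation}\label{tens}
S'(u)=T(u)S(u)T(-u)^{-1}
\end{equation}
makes $W\ot M$ an $X(G)$-module. The matrix
$K(u)=(4uG-\tr G)/(4u-\tr G)$ solves \eqref{re} and so defines a
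one-dimensional module $K$; see \cite{gr,s}.

Recall that $R(u)R(-u)=1-u^{-2}$. For $r=1,2$ let $M(v_1,\dots,v_r)$ be the
space $V^{\ot r}\ot M$ with the generator matrix
\[
R_{01}(u-v_1)\cdots R_{0r}(u-v_r)\,S(u)\,R_{0r}(u+v_r)\cdots R_{01}(u+v_1),
\]
where $S(u)$ acts in the auxiliary copy of $V$ labelled by $0$. This is a scalar
multiple of a matrix of the form \eqref{tens}. Equation \eqref{re} says that
$S(v)\colon M(-v)\to M(v)$ is an intertwiner. Put $\Rv(u)=\Ps R(u)$. By the
Yang--Baxter equation, $\Rv(v_1-v_2)\colon M(v_2,v_1)\to M(v_1,v_2)$ is an
intertwiner. Hence so is
\[
\Psi_c(v)=S_2(v-c)\Rv(2v)S_2(v+c)\colon\ M(-v+c,-v-c)\to M(v+c,v-c).
\]
Another form of \eqref{re} is
\begin{equation}\label{psi}
\Rv(2c)\Psi_{-c}(v)=\Psi_c(v)\Rv(2c).
\end{equation}
The next statement is known \cite{gr}; we include a short proof.

\begin{prop}\label{p:cent}
If $\kappa\ne0$, there are series $w(u)$ and $z(u)$ with coefficients in the
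center of $X(G)$ such that
\begin{equation}\label{wz}
S(u)S(-u)=w(u)\,1,\qquad
\Qs\,S_1(u+\kappa/2)R(2u)S_2(u-\kappa/2)=z(u)\,\Qs .
\end{equation}
\end{prop}

\begin{proof}
Let $A(u)=S(u)S(-u)$. The residue of \eqref{re} at $u+v=0$ gives
$\Rv(2u)A_2(u)=A_2(-u)\Rv(2u)$. By induction on $r$ we get
$A_1^{(r)}=(-1)^rA_2^{(r)}$, so that $A^{(r)}$ is a scalar matrix, equal to zero
for odd $r$. Thus $A(u)=w(u)1$. Since $w(v)$ is an endomorphism of $M(v)$ for
every $M$, it is central.

The residue of \eqref{psi} at $2c=\kappa$ gives
$\Qs\Psi_{-\kappa/2}(v)=\Psi_{\kappa/2}(v)\Qs$. As $\Qs$ has rank one, both
sides equal $\pm z(v)\Qs$ with $z(v)$ as in \eqref{wz}. By crossing symmetry,
$R_{01}(x-\kappa/2)R_{02}(x+\kappa/2)$ acts on $V\ot\omega$ as a scalar
$\tau(x)$. So the generator matrix of $M(v+\kappa/2,v-\kappa/2)$ acts on
$\omega\ot M$ as $\tau(u-v)\tau(u+v)S(u)$. This is even in $v$, and therefore
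$z(v)$ commutes with $S(u)$.
\end{proof}

It follows that
\begin{equation}\label{unit}
\Psi_c(v)\Psi_c(-v)=\bigl(1-(2v)^{-2}\bigr)\,w(v+c)\,w(v-c).
\end{equation}
The twisted Yangian $Y(\g,\kk)$ is the subalgebra of the Yangian of $\g$
generated by the coefficients of $T(u)K(u)T(-u)^{-1}$. By
\cite[Sections~4 and~5]{gr} it is isomorphic to the quotient of $X(G)$ in which
$w(u)$ and $z(u)$ take the same values as in the module $K$. Formula
\eqref{unit} with $c=\kappa/2$ shows that $z(u)$ determines $w(u)$. The twist by
$f(u)$ multiplies $z(u)$ by $f(u+\kappa/2)f(u-\kappa/2)$. Hence each
finite-dimensional irreducible $X(G)$-module has exactly one twist which is a
$Y(\g,\kk)$-module.

\subsection{Weights and ordered monomials}

Expand $R(u\pm v)$ in powers of $u^{-1}$. The coefficient of $u^{-1}$ in
\eqref{re} shows that $S^{(1)}_1-\Omega G_1-G_1\Omega$ commutes with $S_2(v)$,
where $\Omega=\Ps-\Qs$. Multiply by $(xG)_1$ with $x\in\kk$ and take the trace
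over the first factor. We get
\[
[\iota(x)+x,S(v)]=0,\qquad \iota(x)=-\qt\tr\bigl(xGS^{(1)}\bigr).
\]
In particular, $\iota\colon\kk\to X(G)$ is a Lie algebra homomorphism.

The diagonal matrices in $\kk$ form a Cartan subalgebra. For $i\le m$ the
vectors $e_i$ and $e_{i'}$ have weights $\varepsilon_i$ and $-\varepsilon_i$,
and the other basis vectors have weight zero. The weight of $s^{(r)}_{ab}$ is
the weight of $e_b$ minus the weight of $e_a$. Let $\Gamma_+$ be the monoid
generated by
\[
\beta_i=\varepsilon_i-\varepsilon_{i+1}\quad(i<m),\qquad\beta_m=\varepsilon_m.
\]
A generator of nonzero weight is \emph{raising} if its weight lies in
$\Gamma_+$, and \emph{lowering} otherwise. A weight vector in a module is
\emph{singular} if all raising generators annihilate it.

Assign degree $r$ to $s^{(r)}_{ab}$. The same expansion of \eqref{re} expresses
the commutator of two generators of degrees $r$ and $t$ through monomials of
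degree less than $r+t$. So $X(G)$ is spanned by the \emph{ordered} monomials, in
which lowering generators stand on the left and raising generators on the right.
Let $\Dc_r$ be the span of the monomials of degree at most $r$ in the generators
of degree less than $r$. It is spanned by the ordered monomials of this kind.
By \eqref{wz}, for $N\ge3$ and $x,y\in V$ we have
\begin{equation}\label{sym}
\langle S^{(r)}x,Gy\rangle+\langle Gx,S^{(r)}y\rangle\equiv
z^{(r)}\langle x,y\rangle\pmod{\Dc_r}.
\end{equation}

\begin{lem}\label{l:sing}
Let $i<m$. A weight vector is singular if it is annihilated by $s_{i+1,i}(u)$
and by all raising generators of weight different from $\beta_i$.
\end{lem}

\begin{proof}
The remaining raising generators are the $s^{(r)}_{i',(i+1)'}$. By \eqref{sym}
with $x=e_i$ and $y=e_{(i+1)'}$, such a generator equals $\pm s^{(r)}_{i+1,i}$
plus an element of $\Dc_r$ of weight $\beta_i$. Every ordered monomial in this
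element ends with a raising generator of degree less than $r$. Now use induction
on $r$.
\end{proof}

\section{Rank reduction and Gaussian generators}\label{s:red}

\subsection{Reduction theorem}

Fix $1\le j\le m$ and write $V=V_+\oplus V_0\oplus V_-$, where $V_+$ is spanned
by $e_1,\dots,e_j$, the space $V_-$ by $e_{j'},\dots,e_N$, and $V_0$ by the other
basis vectors. Give $V_+,V_0,V_-$ the degrees $1,0,-1$. In this subsection the
modules $W$ and $M$ are $\ZZ$-graded, with top components $W^0$ and $M^0$, and
$T(u)$ and $S(u)$ preserve the total degree. We write $A_{++}$ and $A_{00}$ for
the diagonal blocks of a matrix $A$ on $V_+$ and $V_0$. Their entries preserve
the top components. Set $\bar T(u)=[\bar t_{ab}(u)]=T(u)^{-1}$ and
\[
\widehat S(u)=S_{00}(u)+\frac{\tr S_{++}(u)}{2u-j}.
\]

\begin{lem}\label{l:tens}
For the matrix \eqref{tens} we have
$\widehat{S'}(u)=T_{00}(u)\,\widehat S(u)\,\bar T_{00}(-u)$ on $W^0\ot M^0$.
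\end{lem}

\begin{proof}
Put $X=T(u)\bar T(v)$, $Y=\bar T(v)T(u)$ and $\gamma=u-v$. Let $a,b,c$ label
basis vectors of $V_+$ and let $x,y$ label those of $V_+\oplus V_0$. Apply
\begin{equation}\label{trt}
\bar T_2(v)R(u-v)T_1(u)=T_1(u)R(u-v)\bar T_2(v)
\end{equation}
to $e_a\ot e_x\ot W^0$. On both sides $R$ acts on $V_+\ot(V_+\oplus V_0)$, where
$\Qs$ vanishes. Hence on $W^0$ we have
\begin{equation}\label{comm}
\gamma\,[t_{ya}(u),\bar t_{bx}(v)]=\delta_{ab}X_{yx}-\delta_{xy}Y_{ba}.
\end{equation}
If $e_y\in V_0$, then $t_{ya}(u)$ annihilates $W^0$. So for $e_x,e_y\in V_0$ the
commutator equals $t_{ya}(u)\bar t_{bx}(v)$, and summing over $a=b$ gives
\begin{equation}\label{x00}
(\gamma-j)X_{00}+\tr Y_{++}=\gamma\,T_{00}(u)\bar T_{00}(v).
\end{equation}
Next, sum \eqref{comm} over $x=y=c$:
\[
\gamma\sum_c t_{ca}(u)\bar t_{bc}(v)=(\gamma-j)Y_{ba}+\delta_{ab}\tr X_{++}.
\]
Summing this over $a=b$ shows that $\tr X_{++}=\tr Y_{++}$. Now take $v=-u$. On
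$W^0\ot M^0$ we obtain
\begin{align*}
S'_{00}(u)&=T_{00}(u)S_{00}(u)\bar T_{00}(-u)
+\gamma^{-1}\sum_{a,b}\bigl(\delta_{ab}X_{00}-Y_{ba}\bigr)s_{ab}(u),\\
\tr S'_{++}(u)&=\gamma^{-1}\sum_{a,b}
\bigl((\gamma-j)Y_{ba}+\delta_{ab}\tr Y_{++}\bigr)s_{ab}(u).
\end{align*}
Divide the second relation by $\gamma-j$, add it to the first and use
\eqref{x00}.
\end{proof}

Suppose for a moment that $j=1$ and $N\ge3$. The first step of the Gauss
decomposition of $T(u)$ produces the matrix of quasideterminants
\[
\Tc(u)=\bigl[\,t_{xy}(u)-t_{x1}(u)t_{11}(u)^{-1}t_{1y}(u)\,\bigr]_{2\le x,y\le 2'}.
\]
By the embedding theorem of \cite[Section~3]{jlm1}, it satisfies the $RTT$
relation with the $R$-matrix $R^\circ(u)$ of the space $V_0$, and its entries
commute with $t_{11}(v)$. The same then holds for
$T^\circ(u)=t_{11}(u-\hf)^{-1}\Tc(u-\hf)$. Its counterpart for the reflection
equation is the following matrix of operators on $M^0$:
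\begin{equation}\label{circ}
S^\circ(u)=\frac{2u}{2u+1}\,s_{11}\bigl(u+\hf\bigr)^{-1}\,\widehat S\bigl(u+\hf\bigr).
\end{equation}
Note that it does not change under twists.

\begin{thm}\label{t:red}
{\rm(i)} For any $j$, the block $S_{++}(u)$ satisfies \eqref{re} on $M^0$ with
the $R$-matrix $1-\Ps u^{-1}$. Its entries commute on $M^0$ with those of
$\widehat S(v)$.

{\rm(ii)} For $j=1$ and $N\ge3$, the matrix $S^\circ(u)$ satisfies \eqref{re}
with the $R$-matrix $R^\circ(u)$, and $S^\circ(u)S^\circ(-u)=1$.

{\rm(iii)} In the same case,
$(S')^\circ(u)=T^\circ(u)S^\circ(u)T^\circ(-u)^{-1}$ on $W^0\ot M^0$. Moreover,
$T^\circ(u)=t_{11}(u+\hf)^{-1}T_{00}(u+\hf)$ on $W^0$.
\end{thm}

\begin{proof}
(i) The first claim is the restriction of \eqref{re} to $V_+\ot V_+\ot M^0$. The
top component of $M(\pm v)$ is $V_+\ot M^0$, and the block of $R$ on
$V_0\ot V_+$ is the identity. By Lemma~\ref{l:tens}, the hatted matrix of both
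modules $M(\pm v)$ is just $\widehat S(u)$. The intertwiner $S(v)$ restricts to
$S_{++}(v)$, which gives the second claim.

(ii) Let $E\subset V\ot V$ be the kernel of $\Rv(-1)$. By the Yang--Baxter
equation, $E$ is a submodule for $T(u)=R_{01}(u-v-\hf)R_{02}(u-v+\hf)$. By
\eqref{psi}, the map $\Psi_{1/2}(v)$ preserves $E\ot M$. The top component $E^0$
has degree one. It consists of the vectors $e_1\ot y-y\ot e_1$ with $y\in V_0$,
and we identify it with $V_0$.

Apply $R_{01}(t)R_{02}(t+1)$ to $x\ot(e_1\ot y-y\ot e_1)$ with $x\in V_0$ and
take the component in $V_0\ot e_1\ot V_0$. The resulting operator on
$V_0\ot V_0$ is
\[
1-\frac{\Ps}{t+1}+\frac{\Qs^\circ}{t+1-\kappa}-\frac{\Ps}{t(t+1)}=R^\circ(t),
\]
where $\Qs^\circ$ is the operator $\Qs$ for $V_0$. By symmetry,
$R_{02}(t)R_{01}(t+1)$ has the same block. Lemma~\ref{l:tens} now shows that the
hatted matrix of $E\ot M\subset M(v+\hf,v-\hf)$, evaluated at $u+\hf$, equals
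\begin{equation}\label{fus}
R^\circ(u-v)\,\widehat S\bigl(u+\hf\bigr)\,R^\circ(u+v).
\end{equation}
Next apply $\Psi_{1/2}(v)$ to $(e_1\ot y-y\ot e_1)\ot M^0$ and take the
component in $V_0\ot e_1\ot M^0$. We find that on $E^0\ot M^0$
\begin{equation}\label{minor}
\Psi_{1/2}(v)=-s_{11}\bigl(v-\hf\bigr)
\Bigl(S_{00}\bigl(v+\hf\bigr)+\frac{s_{11}(v+\hf)}{2v}\Bigr)
=-s_{11}\bigl(v-\hf\bigr)\widehat S\bigl(v+\hf\bigr).
\end{equation}
This operator intertwines the matrices \eqref{fus} for $-v$ and $v$. By (i), the
coefficients of $s_{11}$ commute with each other and with the entries of
$\widehat S$. Hence $\widehat S(u+\hf)$ and $S^\circ(u)$ satisfy the reflection
equation. Since $w(u)=s_{11}(u)s_{11}(-u)$ on $M^0$, the relation
$S^\circ(u)S^\circ(-u)=1$ follows from \eqref{unit} and \eqref{minor}.

(iii) The subspace of $V\ot W$ of the same degree as $V_0\ot W^0$ is
$T(v)$-invariant. It is the sum of $V_0\ot W^0$ and a subspace of $e_1\ot W$.
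Block inversion on it gives $\bar T_{00}(v)=\Tc(v)^{-1}$ on $W^0$. Relation
\eqref{x00} at $u=v+1$ reads
$T_{00}(v+1)\bar T_{00}(v)=t_{11}(v)^{-1}t_{11}(v+1)$, which is the second
claim. The first now follows from Lemma~\ref{l:tens} and the formula
$s'_{11}(u)=t_{11}(u)s_{11}(u)t_{11}(-u)^{-1}$ on $W^0\ot M^0$.
\end{proof}

We will also need the \emph{$\gl_2$ case}, where $V=\CC^2$,
$R(u)=1-\Ps u^{-1}$ and $G=\pm\diag[1,\pm1]$, and the Yangian $Y(\gl_2)$
replaces $X(\g)$. The construction of $w(u)$ and the proofs of
Lemma~\ref{l:tens} and Theorem~\ref{t:red} apply with $V_0=\CC e_2$, $V_-=0$ and
$\Qs$ omitted. In this case $S^\circ(u)$ is a single series.

\subsection{Gaussian generators}

Let $M$ be a module whose weights lie in $\lambda-\Gamma_+$. Let $M^{[i]}$ be
the sum of the weight spaces whose first $i$ coordinates agree with those of
$\lambda$. It is the top component of $M^{[i-1]}$ for the grading by the $i$-th
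coordinate. Put $S^{[0]}=S$ and $S^{[i]}=(S^{[i-1]})^\circ$, as long as
$S^{[i-1]}$ has size at least three. By Theorem~\ref{t:red}, the matrix
$S^{[i]}(u)$ solves the reflection equation of size $N-2i$ on $M^{[i]}$.

\begin{lem}\label{l:o2}
For $\g=\oa_2$ the matrix $S(u)$ is diagonal or antidiagonal, according to the
shape of $G$, and the coefficients of its entries commute.
\end{lem}

\begin{proof}
Label the basis by $\pm1$. Then $R(u)$ multiplies $e_a\ot e_b$ by $1-ab/u$, and
\eqref{re} reads
\[
(u-v-ab)(u+v-cb)\,s_{ac}(u)s_{bd}(v)=(u+v-ad)(u-v-cd)\,s_{bd}(v)s_{ac}(u).
\]
Taking $c=a$, $d=-b$ and $u=v-ab$ we get $s_{aa}(v-ab)s_{b,-b}(v)=0$. One of the
factors is invertible, so the other vanishes. For $(c,d)=\pm(a,b)$ the scalar
factors on the two sides coincide.
\end{proof}

For $0\le i<m$ let $h_i(u)$ be the upper left entry of $S^{[i]}(u)$. Define
$h_m(u)$ as follows.
\begin{itemize}
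\item Type BI: $h_n(u)=S^{[n]}(u)$.
\item Type DI(a): $S^{[n-1]}(u)=\diag[h_{n-1}(u),h_n(u)]$.
\item Type DI(b): $h_m(u)$ is the upper right entry of $S^{[m]}(u)$. The lower
left entry is then $h_m(-u)^{-1}$.
\item Type CII: the $R$-matrix of $\spa_2$ is proportional to $1-2\Ps u^{-1}$,
so that $B(u)=S^{[n-1]}(2u)$ belongs to the $\gl_2$ case. We put
$h_n(u)=B^\circ(u/2)$.
\end{itemize}
These series play the role of the ratios of consecutive diagonal Gaussian
generators in \cite{jlm1,jlm2}. By Theorem~\ref{t:red} and Lemma~\ref{l:o2},
their coefficients commute on $M_\lambda$, and
\begin{equation}\label{hun}
h_i(u)h_i(-u)=1\qquad\text{for }1\le i\le m,\text{ except for $i=m$ in type DI(b).}
\end{equation}

\begin{lem}\label{l:zero}
The generators of weight zero act on $M_\lambda$ as polynomials in the
coefficients of $h_0(u),\dots,h_m(u)$. The polynomials depend only on $G$.
\end{lem}

\begin{proof}
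This is clear for $N\le2$. For $N\ge3$, it holds for $s_{11}(u)$ and the weight
zero entries of $S_{00}(u)$ by \eqref{circ} and induction on $N$. Compare
\eqref{sym} for $(x,y)=(e_1,e_N)$ and $(e_2,e_{2'})$. This expresses
$s^{(r)}_{NN}$ through the generators just treated and a weight zero element of
$\Dc_r$. An ordered monomial of weight zero vanishes on $M_\lambda$ unless all
its factors have weight zero, so we conclude by induction on $r$.
\end{proof}

A \emph{highest vector} is a nonzero singular vector $\xi$ which is an
eigenvector for all generators of weight zero. Its \emph{highest weight} is the
tuple $\eta=(\eta_0,\dots,\eta_m)$ of eigenvalues of the $h_i(u)$ on $\xi$,
computed in the module generated by $\xi$. By Lemma~\ref{l:zero} and the usual
Verma module argument, there is at most one irreducible module $L(\eta)$ with
highest weight $\eta$. Its highest vector is unique up to a factor. A twist
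changes only $\eta_0$.

\begin{cor}\label{c:hw}
In an irreducible module with finite-dimensional weight spaces, every nonzero
singular vector is a highest vector. Every finite-dimensional irreducible module
is of the form $L(\eta)$.
\end{cor}

\begin{proof}
A singular vector of weight $\lambda$ generates the module $M$, so the weights
lie in $\lambda-\Gamma_+$ and $M_\lambda$ is irreducible under the generators of
weight zero. They commute on $M_\lambda$ by Lemma~\ref{l:zero}, whence
$\dim M_\lambda=1$. If $M$ is finite-dimensional, the sum of its weight spaces is
a nonzero submodule, and any vector of maximal weight is singular.
\end{proof}

Let $\eta^K$ be the highest weight of the module $K$. Its components are
rational functions.

\begin{prop}\label{p:ex}
Let $\eta$ be a tuple of series satisfying \eqref{hun}, with the same constant
terms as $\eta^K$. Then $L(\eta)$ exists and is a subquotient of a twist of
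$W\ot K$ for some $X(\g)$-module $W$. If $\eta_1,\dots,\eta_m$ are rational, then
the weight spaces of $L(\eta)$ are finite-dimensional.
\end{prop}

\begin{proof}
For any $\lambda_1,\dots,\lambda_{n+1}\in1+u^{-1}\CC[[u^{-1}]]$ there is an
irreducible $X(\g)$-module $W$ whose top weight space is spanned by a vector
$\zeta$ with $t_{ab}(u)\zeta=0$ for $a>b$ and $t_{aa}(u)\zeta=\lambda_a(u)\zeta$
for $a\le n+1$; see \cite[Section~5]{amr}, where the basis is ordered in the
opposite way. If the $\lambda_a$ are rational, then $W$ has finite-dimensional
weight spaces, by \cite{bfm} and the isomorphism of \cite{jlm1}. This remains
true for the weights of $\kk$, because positive roots of $\g$ restrict to nonzero
elements of $\Gamma_+$.

Put $\nu_0=\lambda_1$ and $\nu_i(u)=(\lambda_{i+1}/\lambda_i)(u+i/2)$, except
that
\[
\nu_n(u)=\frac{\lambda_{n+1}}{\lambda_n}\Bigl(u+\frac{n+1}2\Bigr)\ \text{ for }\spa_{2n},\qquad
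\nu_n(u)=\frac{\lambda_{n+1}}{\lambda_{n-1}}\Bigl(u+\frac{n-1}2\Bigr)\ \text{ for }\oa_{2n}.
\]
By Theorem~\ref{t:red}(iii), the highest weight of $\zeta\ot1\in W\ot K$ has the
components
\begin{equation}\label{nu}
\eta^K_i(u)\,\nu_i(u)/\nu_i(-u),
\end{equation}
except that the last one in type DI(b) is $\eta_m^K(u)\nu_{n-1}(u)/\nu_n(-u)$.
The series $\nu_i$ can be prescribed freely. Take $\nu_0=1$ and
$\nu_i=(1+\eta_i/\eta_i^K)/2$ for the indices in \eqref{hun}. In type DI(b) take
$\nu_{n-1}=\eta_m/\eta^K_m$ and $\nu_n=1$. This gives $\eta_1,\dots,\eta_m$, and
a twist adjusts $\eta_0$.
\end{proof}

Highest weights $(\eta_0,\eta_1)$ are defined in the $\gl_2$ case as the
eigenvalues of $s_{11}(u)$ and $S^\circ(u)$. Proposition~\ref{p:ex} and formula
\eqref{nu} hold there with the same proof.

\subsection{Formulas for the series $z(u)$}

\begin{lem}\label{l:z}
Let $N=4$ and $G=\pm\diag[1,-1,-1,1]$. The eigenvalue of $z(u)$ on a highest
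vector is
\begin{align*}
&C(u)\,\eta_0\bigl(u+\tfrac32\bigr)\eta_0\bigl(u-\tfrac32\bigr)\,
\eta_1(u+1)\eta_1(u-1)\,\eta_2(u)&&\text{for }\spa_4,\\
&C(u)\,\eta_0\bigl(u+\hf\bigr)\eta_0\bigl(u-\hf\bigr)\,\eta_1(u)\,\eta_2(u)
&&\text{for }\oa_4,
\end{align*}
where the invertible series $C(u)$ depends neither on $\eta$ nor on the sign of
$G$.
\end{lem}

\begin{proof}
The formulas are compatible with twists and with $S\mapsto-S$. So by
Proposition~\ref{p:ex} it is enough to consider $\zeta\ot1\in W\ot K$. The
central series $\z(u)$ of $X(\g)$ is defined by
$\Qs\,T_1(u+\kappa/2)T_2(u-\kappa/2)=\z(u)\Qs$. By \eqref{trt},
\[
S'_1(u)R(u+v)S'_2(v)=T_1(u)T_2(v)\,K_1(u)R(u+v)K_2(v)\,\bar T_1(-u)\bar T_2(-v).
\]
Hence $z(u)$ acts on $W\ot K$ as its value in $K$ times $\z(u)/\z(-u)$. The
factorization of $\z(u)$ in Gaussian generators \cite[Section~5]{jlm1} gives
$\z(u)=t_{11}(u+\kappa/2)\,t_{11}(u-\kappa/2)\,\z^\circ(u)$, where $\z^\circ(u)$
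is the corresponding series for $T^\circ(u)$. On $\zeta$ the series
$\z^\circ(u)$ equals $\nu_1(u+1)\nu_1(u-1)\nu_2(u)$ for $\spa_4$ and
$\nu_1(u)\nu_2(u)$ for $\oa_4$. It remains to apply \eqref{nu}.
\end{proof}

\section{Representations of low rank algebras}\label{s:low}

Introduce the notation
\[
\vp_a(u)=\frac{a-u}{a+u},\qquad [P]_d=\frac{P(u+d/2)}{P(u-d/2)},\qquad [P]=[P]_1.
\]
A ratio $P$ of monic polynomials is determined by $[P]_d$. We have
$\vp_{-a}=\vp_a^{-1}$ and
\begin{equation}\label{phi}
[u^2-b^2]_d=\vp_{b-d/2}/\vp_{b+d/2},\qquad
\vp_a\bigl(u+\hf\bigr)\vp_a\bigl(u-\hf\bigr)=\vp_{a+1/2}\,\vp_{a-1/2}.
\end{equation}
Therefore, for an even monic polynomial $P$,
\begin{equation}\label{nf}
[P]_d\,\vp_{x+d/2}=[\bar P]_d\,\vp_{a+d/2},\qquad\text{where }
a=P\dn_d x\ \text{ and }\ \bar P(a)\ne0.
\end{equation}
We call the right hand side the \emph{normal form} and $a$ its
\emph{parameter}. The normal form is unique. Indeed, let
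$[P]_d\vp_{a+d/2}=[P']_d\vp_{a'+d/2}$ with $P$ and $P'$ even. The coefficients
of $u^{-1}$ show that $(a'-a)/d\in\ZZ$. If this integer is positive, then
$P'(a')=0$ by \eqref{phi}. If it is negative, then $P(a)=0$.

\subsection{Type $A$}

\begin{prop}\label{p:gl2}
In the $\gl_2$ case, $L(\eta)$ is finite-dimensional if and only if
\[
\eta_1=[P]\quad\text{for }G=\pm1,\qquad
\eta_1=[P]\,\vp_{a+1/2}\quad\text{for }G=\pm\diag[1,-1],
\]
with an even monic polynomial $P$ and $a\in\CC$. In the second case suppose that
$P(a)\ne0$. Then the vector of lowest weight is a highest vector for the basis
$e_2,e_1$, with the highest weight
\[
\eta'_0=\eta_0\,\vp_a,\qquad \eta_1'=[P]\,\vp_{1/2-a}
=\eta_1\big/\bigl(\vp_a(u+\hf)\,\vp_a(u-\hf)\bigr).
\]
\end{prop}

\begin{proof}
We may assume that $Ge_1=e_1$. Let $K_b$ be the one-dimensional module given by
$G+bu^{-1}$. Its component $\eta_1$ equals $1$ for $G=1$ and $\vp_{b+1/2}$
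otherwise. A finite-dimensional irreducible $Y(\gl_2)$-module $W$ has
$\nu_1=[p]$, where $p$ is an arbitrary monic polynomial, and it has $\deg p+1$
distinct weights. By \eqref{nu}, the top vector of $W\ot K_b$ has
$\eta_1=[P]$ or $[P]\vp_{b+1/2}$, where $P(u)=\pm p(u)p(-u)$. This proves that
the conditions are sufficient.

For the converse we use Molev's theorem on the twisted Yangians of $\spa_2$ and
$\oa_2$ (\cite{m1}, \cite[Sections~4.3 and~4.4]{m2}), transported by the
isomorphisms of \cite[Section~4]{mr}: \emph{every finite-dimensional irreducible
module is a twist of a module $W\ot K_b$}. So the conditions are necessary.

Let $G\ne1$ and let $L(\eta)$ be a twist of $W\ot K_b$. Then $P(b)\ne0$.
Otherwise, by \eqref{nf}, $L(\eta)$ would be a subquotient of a similar tensor
product with fewer weights. Thus $b$ is the parameter $a$. The transposition of
$e_1$ and $e_2$ is implemented on $W$ by the action of $SL_2$, up to signs, so
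the lowest vector of $W$ has the same series $\nu_0,\nu_1$ in the new basis. The
matrix $G+au^{-1}$ becomes $-(G-au^{-1})$. Now apply \eqref{nu}.
\end{proof}

In particular, for $\g=\spa_2$ the module $L(\eta)$ is finite-dimensional if and
only if $\eta_1=[P]_2$ with $P$ even and monic.

\subsection{Types $B$ and $D$}

\begin{prop}\label{p:o3}
For $\g=\oa_3$ the module $L(\eta)$ is finite-dimensional if and only if
\[
\eta_1=[P]_{1/2}\quad\text{for }G=\pm1,\qquad
\eta_1=[P]_{1/2}\,\vp_{a+1/4}\quad\text{for }G=\pm\diag[1,-1,1],
\]
with an even monic polynomial $P$. In the second case, if $P(a)\ne0$, the vector
of lowest weight has $\eta_0'=\eta_0\,\vp_{a+1/4}\,\vp_{a-1/4}$ in the basis
$e_3,e_2,e_1$.
\end{prop}

\begin{proof}
Let $B(u)=[b_{ij}(u)]$ be a generator matrix in the $\gl_2$ case, with constant
term $H$. The fused matrix
\[
S(u)=B_2\bigl(2u+\hf\bigr)\Bigl(\Ps-\frac1{4u}\Bigr)B_2\bigl(2u-\hf\bigr)
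\]
preserves the symmetric square of $\CC^2$ and satisfies the reflection equation
for $\oa_3$ on it \cite{grw0}. Its coefficient $S^{(r)}$ equals
$2^{-r}(B^{(r)}\ot H+H\ot B^{(r)})$ plus terms involving only the $B^{(t)}$ with
$t<r$. The map $A\mapsto A\ot H+H\ot A$ into the operators on the symmetric
square is injective. So the entries of $S(u)$ and $B(u)$ generate the same
algebra, and $L(\eta^B)$ stays irreducible under $S(u)$. On its highest vector,
\begin{align*}
s_{11}(u)&=b_{11}\bigl(2u+\hf\bigr)\,b_{11}\bigl(2u-\hf\bigr)\bigl(1-(4u)^{-1}\bigr),\\
s_{22}(u)&=b_{11}\bigl(2u+\hf\bigr)
\Bigl(b_{22}\bigl(2u-\hf\bigr)-(4u)^{-1}b_{11}\bigl(2u-\hf\bigr)\Bigr).
\end{align*}
Substituting into \eqref{circ} we get $\eta_1(u)=\eta_1^B(2u)$. By \eqref{hun}
and Proposition~\ref{p:ex}, every $L(\eta)$ arises in this way up to a twist and
the sign of $S(u)$. All claims now follow from Proposition~\ref{p:gl2} and
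\eqref{phi}.
\end{proof}

\begin{prop}\label{p:o4}
For $\g=\oa_4$ in type {\rm DI(b)}, the module $L(\eta)$ is finite-dimensional
if and only if $\eta_1=\pm[P]$ for a monic polynomial $P$.
\end{prop}

\begin{proof}
Identify $V$ with $\CC^2\ot\CC^2$. Then $R(u)$ is proportional to the tensor
product of two copies of $1-\Ps u^{-1}$. Changing the sign of $S(u)$ and
conjugating by $\diag[1,\sqrt{-1},-\sqrt{-1},1]$ if necessary, we may assume
that $G$ is the flip. This affects only the sign of $\eta_1$, and now
$\eta_1^K=1$.

Let $W$ be an irreducible highest weight $Y(\gl_2)$-module with $\nu_1=\eta_1$
and generator matrix $A(u)$. Then $T(u)=A(u)\ot1$ makes $W$ an
$X(\oa_4)$-module. By Theorem~\ref{t:red}(iii), the top vector of $W\ot K$ has
the given component $\eta_1$. The coefficient of $u^{-r}$ in $S'(u)G$ equals
$A^{(r)}\ot1-(-1)^r\,1\ot A^{(r)}$ plus terms involving only the $A^{(t)}$ with
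$t<r$. This determines the traceless part of $A^{(r)}$. Its trace is expressed
through lower coefficients and the quantum determinant, which is scalar on $W$.
Hence $W\ot K$ is irreducible and is a twist of $L(\eta)$. Finally, $W$ is
finite-dimensional if and only if $\nu_1=[P]$.
\end{proof}

\section{Reflections and the classification}\label{s:ref}

\subsection{Reflections of highest weights}

For $i<m$ let $r_i$ be the change of basis which transposes $e_i$ with $e_{i+1}$
and $e_{i'}$ with $e_{(i+1)'}$. Let $r_m$ transpose $e_m$ with $e_{m'}$, with a
sign in the symplectic case. These are isometries, so the matrix of $S(u)$ in the
new basis again satisfies \eqref{re}. The raising generators of weights
proportional to $\beta_i$ become lowering, and the other raising generators stay
raising.

Let $L=L(\eta)$ have finite-dimensional weight spaces and highest vector $\xi$.
For $i<m$ let $B_i(u)$ be the upper left $2\times2$ block of $S^{[i-1]}(u)$, and
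let $B_m(u)=S^{[m-1]}(u)$. Denote by $L_i$ the subspace generated from $\xi$ by
the entries of $B_i(u)$. By Theorem~\ref{t:red}, $L_i$ is a module over one of
the algebras of Section~\ref{s:low}, with the highest weight
$(\eta_{i-1},\eta_i)$. The only exception is $i=n$ in type DI(a), where
$L_n=\CC\xi$ by Lemma~\ref{l:o2}.

\begin{lem}\label{l:refl}
The module $L_i$ is irreducible. If it is finite-dimensional, then its vector
$\xi'$ of lowest weight is a highest vector of $L$ in the basis obtained by
$r_i$.
\end{lem}

\begin{proof}
The weights of $L_i$ differ from that of $\xi$ by multiples of $\beta_i$. So
$L_i$ is annihilated by the raising generators whose weights are not
proportional to $\beta_i$. The series $h_0,\dots,h_{i-2}$ commute with
$S^{[i-1]}$ and hence are scalar on $L_i$. Therefore the off-diagonal entries of
$B_i(u)$ act on $L_i$ as the corresponding entries of $S(u+(i-1)/2)$, up to an
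invertible scalar series.

It follows that a weight vector of $L_i$ annihilated by the raising entries of
$B_i(u)$ is singular in $L$; for $i<m$ we use Lemma~\ref{l:sing} here. Such a
vector is proportional to $\xi$, and so $L_i$ is irreducible. The same argument
in the new basis shows that $\xi'$ is singular there. Apply
Corollary~\ref{c:hw}.
\end{proof}

In type DI(a) the reflection $r_n$ simply interchanges $\eta_{n-1}$ and
$\eta_n$. In type BI the effect of $r_n$ on $\eta_{n-1}$ is given by
Proposition~\ref{p:o3}. The other reflections that we need are described by the
next theorem.

\begin{thm}\label{t:refl}
Let $i<m$ and $\eta_i=[P]\,\vp_{a+1/2}$, where $P$ is even and monic and
$P(a)\ne0$. Then $L$ has a highest vector in the basis obtained by $r_i$. Its
highest weight satisfies
\[
\eta'_{i-1}=\eta_{i-1}\,\vp_a,\qquad \eta'_i=[P]\,\vp_{1/2-a},\qquad
\eta'_{i+1}=\eta_{i+1}\,\vp_a,
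\]
and $\eta'_j=\eta_j$ for the other $j$, with the following exceptions:
\begin{itemize}
\item in type {\rm CII} with $i=n-1$ we have
$\eta'_n=\eta_n\,\vp_{a+1/2}\,\vp_{a-1/2}$;
\item in type {\rm DI(a)} we have $\eta'_n=\eta_n\,\vp_a$ for $i=n-2$ and
$\eta'_n=\eta_n$ for $i=n-1$.
\end{itemize}
\end{thm}

\begin{proof}
Proposition~\ref{p:gl2} and Lemma~\ref{l:refl} provide the highest vector $\xi'$
and the formulas for $\eta'_{i-1}$ and $\eta_i'$. The series $h_j$ with $j<i-1$
are scalar on $L_i$, so that $\eta'_j=\eta_j$. Replacing $S$ by $S^{[i-1]}$, we
may assume that $i=1$.

Suppose that $N>4$, and consider $\widehat S(u)$ for
$V_+=\CC e_1\oplus\CC e_2$. This matrix is the same in both bases. Applying
\eqref{circ} twice we find that on $L^{[2]}$
\[
S^{[2]}(u)=\frac{u}{u+1}\,h_0(u+1)^{-1}\,h_1\bigl(u+\hf\bigr)^{-1}\,\widehat S(u+1),
\]
and likewise in the new basis. Write $\xi'=x\xi$, where $x$ is a homogeneous
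polynomial in the coefficients of $S_{++}(u)$. By Theorem~\ref{t:red}(i), $x$
commutes with $\widehat S(u)$. So it carries the module generated from $\xi$ by
$S^{[2]}(u)$ onto the corresponding module generated from $\xi'$, with the
generator matrix multiplied by
\[
\frac{\eta_0(u+1)\,\eta_1(u+\hf)}{\eta'_0(u+1)\,\eta'_1(u+\hf)}=\vp_a(u).
\]
Thus the components of the highest weight which are entries of $S^{[2]}(u)$ are
multiplied by $\vp_a$, and the later ones do not change.

If $N=4$, then $r_1$ replaces $G$ by $-G$, and $z(u)$ has the same eigenvalue on
$\xi$ and $\xi'$. Substituting $\eta_0'$ and $\eta_1'$ into Lemma~\ref{l:z} gives
$\eta_2'=\eta_2\,\vp_a(u+\hf)\vp_a(u-\hf)$ for $\spa_4$ and $\eta_2'=\eta_2$ for
$\oa_4$.
\end{proof}

\subsection{Proof of the Main Theorem}

We return to the matrices $G$ of the Introduction. For $i\ge1$ the constant term
of $\eta_i$ is $-1$ if $i=k$ and $1$ otherwise. Suppose that $L(\eta)$ is
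finite-dimensional. Apply Section~\ref{s:low} to the modules $L_i$ and, in type
DI(a), also to the module $L_{n-1}$ formed after the reflection $r_n$. We find
that
\begin{equation}\label{hw}
\eta_i=[P_i]_{d_i}\quad(1\le i\le m,\ i\ne k),\qquad
\eta_k=[P_k]_{d_k}\,\vp_{a+d_k/2}\quad(\text{if }k\ge1)
\end{equation}
for a unique Drinfeld tuple. Conversely, by Proposition~\ref{p:ex} every Drinfeld
tuple defines a module $L=L(\eta)$ with finite-dimensional weight spaces, unique
up to twist. We must show that $\dim L<\infty$ exactly when the condition of the
theorem holds.

\medskip\noindent\emph{Step 1: moving $e_k$ forward.}
Let $1\le k<m$ and apply $r_k,r_{k+1},\dots,r_{m-1}$ in turn. By
Theorem~\ref{t:refl} and induction, all these reflections are applicable and
$r_i$ has the parameter $a_i$. Indeed, for $k<i<m$ the reflection $r_{i-1}$ turns
the $i$-th component into $[P_i]\vp_{a_{i-1}}$. By \eqref{ai} and \eqref{nf}, its
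normal form is $[\bar P_i]\vp_{a_i+1/2}$.

In type CII the last component is now
$[P_m]_2\,\vp_{x+1/2}\,\vp_{x-1/2}$ with $x=a_{m-1}$. In type DI(b) it is
$[P_m]\vp_x$. The module $L_m$ for the new basis is finite-dimensional if and
only if this component equals $[P']_2$ with $P'$ even and monic, respectively
$\pm[P']$ with $P'$ monic. The coefficients of $u^{-1}$ force $x\in\ZZ$,
respectively $2x\in\ZZ$. For such $x\ge0$ we have
\[
\vp_{x+1/2}\,\vp_{x-1/2}=[\sigma_x]_2^{-1},\qquad \vp_x=-[\sigma_x]^{-1},
\]
and replacing $x$ by $-x$ inverts the left hand sides. So in these types the
condition of the theorem says exactly that the new module $L_m$ is
finite-dimensional. In the original coordinates the new $\beta_m$ is
$\varepsilon_k$.

\medskip\noindent\emph{Step 2: moving $e_{k'}$ back.}
In type DI(a) continue with $r_n$ and $r_{n-1}$. After Step~1 the $n$-th
component is $[P_n]\vp_{a_{n-2}}$, and $r_n$ moves it to position $n-1$. Hence
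$r_{n-1}$ is applicable, with the parameter $b_{n-1}$.

In type BI continue with $r_n$; for $l=0$ this is the first reflection. For
$l\ge1$ the $n$-th component is $[P_n]_{1/2}\vp_{a_{n-1}}$. So in either case the
parameter is the number $c$ of the Introduction. By Proposition~\ref{p:o3}, the
$(n-1)$-th component gets multiplied by $\vp_{a_n}\vp_{b_n}$.

In both types $a_i-\hf-a_{i+1}$ is a nonnegative integer for $k\le i<\rho$.
Hence \eqref{phi} gives
\[
[\bar P_i]\,\vp_{1/2-a_i}\,\vp_{a_{i+1}}=[P_i^*].
\]
Now apply $r_{\rho-1},\dots,r_k$. Just before $r_i$ is applied, the $i$-th
component equals $[P_i^*]\vp_{b_{i+1}}$. So $r_i$ is applicable, and its
parameter is $b_i$ by \eqref{bi}. The final basis differs from the original one
by the transposition of $e_k$ and $e_{k'}$.

Let $k\ge2$. The new $\beta_{k-1}$ is $\varepsilon_{k-1}+\varepsilon_k$, and the
$(k-1)$-th component has become $[P_{k-1}]\vp_{a_k}\vp_{b_k}$. It can equal
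$[P']$ with $P'$ even only if $a_k+b_k\in\ZZ$. In that case
\[
\vp_{a_k}\vp_{b_k}=\begin{cases}
[\Pi(a_k-\hf,-b_k-\hf)]^{-1}&\text{if }a_k+b_k\ge0,\\
[\Pi(-b_k-\hf,a_k-\hf)]&\text{if }a_k+b_k\le0.\end{cases}
\]
So the condition of the theorem says exactly that the new module $L_{k-1}$ is
finite-dimensional. Together with Step~1 this proves that the condition is
necessary in all types.

\medskip\noindent\emph{Step 3: sufficiency.}
Suppose that $L$ has a highest vector in some basis, that a root $\alpha$ of
$\kk$ is a positive multiple of $\beta_i$ in this basis, and that
$\dim L_i<\infty$. By Lemma~\ref{l:refl}, $L$ also has a highest vector in a
basis for which $-\alpha$ is positive. Hence the root vectors of $\kk$ for both
$\alpha$ and $-\alpha$ act locally nilpotently. The set of weights of $L$ is
therefore invariant under the reflection in $\alpha$.

By \eqref{hw}, this applies to the roots proportional to $\beta_i$ with $i\ne k$.
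In type DI(a) it also applies to $\varepsilon_{n-1}+\varepsilon_n$, after $r_n$.
Under the condition of the theorem, Steps~1 and~2 add the root proportional to
$\varepsilon_k$ in types CII and DI(b) with $k\ge1$, and the root
$\varepsilon_{k-1}+\varepsilon_k$ in types BI and DI(a) with $k\ge2$. These are
all the simple roots of $\kk$. So the set of weights
$\mu=\sum_i\mu_i\varepsilon_i$ of $L$ is invariant under the Weyl group of $\kk$.

The weights lie in $\lambda-\Gamma_+$, so the real part of each partial sum
$\mu_1+\dots+\mu_j$ is bounded above. By Weyl group invariance, the coordinates
$\mu_1,\dots,\mu_k$ are bounded on both sides, unless $k=1$ in type BI or DI(a).
In that case $-\mu_1$ is bounded above as well, because $L$ has a highest vector
in the final basis of Step~2. If $l\ge1$, it follows that $\mu_{k+1}$ is bounded
above, and invariance then bounds $\mu_{k+1},\dots,\mu_m$ on both sides. Here we
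use $l\ge2$ in type DI(a). Thus $L$ has finitely many weights. Its weight spaces
are finite-dimensional, so $\dim L<\infty$. The Main Theorem is proved.\qed

\medskip
In the symplectic case the recursion can be eliminated altogether.

\begin{cor}
In type {\rm CII}, a Drinfeld tuple corresponds to a finite-dimensional module if
and only if $t=a-(l-1)/2$ is an integer and, when $t>0$, there are indices
$n\ge i_1\ge\dots\ge i_t>k$ such that
\[
P_{i_j}\Bigl(j+\frac{n-1-i_j}{2}\Bigr)=0\qquad\text{for }j=1,\dots,t.
\]
\end{cor}

\begin{proof}
Put $t_i=a_i-(n-1-i)/2$ for $k\le i<n$, so that $t_k=t$. By \eqref{ai}, one
passes from $t_{i-1}$ to $t_i$ by removing from $P_i$ the factors
$u^2-(j+(n-1-i)/2)^2$ for $j=t_{i-1},t_{i-1}-1,\dots,t_i+1$, continuing as long
as possible. For $j>0$ these factors are pairwise coprime. The condition of the
Main Theorem says that $t_{n-1}\in\ZZ$ and $P_n(j-\hf)=0$ for
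$1\le j\le t_{n-1}$. If it holds, let $i_j$ be the index $i$ with
$t_i<j\le t_{i-1}$, or $i_j=n$ if $j\le t_{n-1}$. Conversely, given the indices
$i_j$, induction on $i$ shows that $t_i\le\#\{j: i_j>i\}$. For $i=n-1$ this gives
the required zeros of $P_n$.
\end{proof}

\end{document}
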